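\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\exptn}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\iprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Persistence of heavy-tailed sample averages:\\ a short proof by the strong law of large numbers}
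\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Palmowski and Zwart found the lognormal rate of decay of the probability that the sample average of a centered, regularly varying random walk remains for $n$ steps in a convex body avoiding the origin. We give a short elementary proof of their theorem. The lower bound comes from inserting all the big jumps at once into a walk that obeys the strong law of large numbers. The upper bound comes from one separating hyperplane and Markov's inequality. The proof is the same in every dimension and does not need the angular measure to have a density.
\end{abstract}

\section{Introduction}

Let $\bX,\bX_1,\bX_2,\ldots$ be i.i.d.\ random vectors in $\R^d$, $d\ge1$, and put $\bS_0:=\bzero$ and $\bS_k:=\bX_1+\cdots+\bX_k$. We write $\bX\in{\rm RV}(\alpha,\mu)$ if $\bX$ is regularly varying in the following sense. There are numbers $a_n\uparrow\infty$ and a non-zero measure $\mu$ on $\R^d\setminus\{\bzero\}$, finite on sets bounded away from $\bzero$, such that
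\begin{equation}\label{eq:rv}
n\,\prob(\bX\in a_nB)\longrightarrow\mu(B)
\end{equation}
for all Borel sets $B$ bounded away from $\bzero$ with $\mu(\partial B)=0$. Here $tB:=\{t\bx:\bx\in B\}$, and the index $\alpha$ is given by $\mu(tB)=t^{-\alpha}\mu(B)$ for $t>0$.

Fix a compact convex set $A$ with $\bzero\notin A$ and with non-empty interior $A^\circ$. The standing assumptions are
\begin{equation}\label{eq:standing}
\alpha>1,\qquad \exptn\bX=\bzero,\qquad \prob(\bX\in A^\circ)>0,
\end{equation}
and the object of study is
\[
P_n:=\prob\big(k^{-1}\bS_k\in A\text{ for all }1\le k\le n\big).
\]

Persistence probabilities of this kind usually decay polynomially or exponentially; see the surveys \cite{AS,BMS}. For regularly varying walks, polynomial rates also arise for events caused by one big jump \cite{HLMS} or by a fixed number of them \cite{RBZ}. Bhattacharya, Palmowski and Zwart \cite{BPZ} discovered that $P_n$ behaves differently: $\log P_n\sim-\phi(\log n)^2$ for an explicit constant $\phi$. Their explanation is a staircase-shaped path. Between big jumps the walk hardly moves, so its average slides towards the origin along a ray. If that ray meets $A$ in a chord whose endpoints have ratio $r$, a new jump is needed each time $k$ is multiplied by $r$. The $i$-th jump has size of order $r^i$ and order $r^i$ possible times, so it costs a factor of about $r^{(1-\alpha)i}$. Multiplying these factors over $r^i\le n$ gives the lognormal rate.

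The proof in \cite{BPZ} is the only one we know of. Its upper bound rests on the large deviation theorem of \cite{HLMS}. Most of the work is in the lower bound. There a stability theorem for convex programs is used to inscribe a thin box in $A$, and the walk is guided through several auxiliary boxes at every scale. The resulting conditional probabilities are estimated using regular variation of projections and a generalized Kolmogorov inequality.

We keep the staircase and replace this machinery by three observations.
\begin{enumerate}
\item If the big jumps occur at prescribed times and are deleted, what remains is again the original random walk. One application of the strong law therefore controls the fluctuations on all scales together, and no conditioning is needed.
\item If the $i$-th jump lies in $(r^i-r^{i-1})B$ for a fixed ball $B$, these sets telescope by convexity. The average then stays near a compact convex subset of $A^\circ$, apart from a bounded error in $\bS_k$. A fixed number of preliminary steps absorbs that error.
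\item Separating $A$ from its dilates produces both the ball $B$ and a linear functional that makes the upper bound one-dimensional.
\end{enumerate}

Several ingredients are borrowed. The staircase, the geometric time blocks of the upper bound and the idea of projecting onto a line are from \cite{BPZ}. Summing over the position of a big jump, while the law of large numbers handles the other steps, is classical; see for instance the proof of \cite[Lemma~2.1]{HLMS}. A sum over positions also appears in each block of \cite{BPZ}. The truncation in our upper bound is the method of Fuk and Nagaev \cite{FN}, and we prove the crude form that we need. Paying a constant to gain room at the start is a common device in persistence problems. We combine it with the concatenation by convexity used in the subadditive proof of Cram\'er's theorem \cite[Section~6.1]{DZ}.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the main theorem, with the upper bound first and the lower bound second. Section~\ref{sec:rest} contains the proof of the one auxiliary lemma and the deduction of the one-dimensional theorem.

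\section{Main results}\label{sec:main}

By homogeneity, $\mu$ factors in polar coordinates as $\nu_\alpha\otimes\varsigma$, where $\nu_\alpha(x,\infty)=x^{-\alpha}$ and $\varsigma$ is the angular measure on the unit sphere. Let $\Xi(A):=\{\bx/\norm{\bx}:\bx\in A\}$. For $\bphi\in\Xi(A)$ write $\{t>0:t\bphi\in A\}=[L_{\bphi},U_{\bphi}]$, and put
\begin{equation}\label{eq:rstar}
r^*:=\sup_{\bphi\in\Xi(A)}U_{\bphi}/L_{\bphi}
=\sup\{r\ge1:\ \bx\in A\text{ and }r\bx\in A\text{ for some }\bx\}.
\end{equation}
We have $r^*>1$ because $A^\circ\neq\emptyset$, and $r^*<\infty$ because $A$ is compact and $\bzero\notin A$.

\begin{thm}\label{thm:main}
Let $d\ge1$, let $\bX\in{\rm RV}(\alpha,\mu)$, and let $A$ be a compact convex set with non-empty interior and $\bzero\notin A$. If \eqref{eq:standing} holds and $\Xi(A)\subset\supp\varsigma$, then
\[
\lim_{n\to\infty}\frac{\log P_n}{(\log n)^2}=-\frac{\alpha-1}{2\log r^*}.
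\]
\end{thm}

This contains \cite[Theorem~2.1]{BPZ}, where $\varsigma$ is required to be absolutely continuous and positive on the whole sphere.

\begin{remark}
For $\bc\in\R^d$ write $\{\iprod{\bc,\bx}:\bx\in A\}=[a(\bc),b(\bc)]$. The argument of Subsection~\ref{sub:aux} gives the dual formula
\[
r^*=\min\{b(\bc)/a(\bc):\ a(\bc)>0\}.
\]
Thus the bound by one-dimensional projections considered in \cite[Section~2.1]{BPZ} is sharp for every $A$. For example, a box $\prod_j[a_j,b_j]$ in the positive orthant has $r^*=\min_jb_j/a_j$, which a coordinate projection attains. The condition on the diagonal of the box stated there is not needed.
\end{remark}

\subsection{The one-dimensional case}

On the line, the same proof gives \cite[Theorem~2.3]{BPZ} without its tail balance condition.

\begin{thm}\label{thm:one}
Let $d=1$ and $A=[a,b]$ with $0<a<b<\infty$. Suppose that $\prob(X>t)=t^{-\alpha}L(t)$ with $L$ slowly varying, and that \eqref{eq:standing} holds. Then
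\[
\lim_{n\to\infty}\frac{\log P_n}{(\log n)^2}=-\frac{\alpha-1}{2\log(b/a)}.
\]
\end{thm}

\subsection{Independent coordinates}

If $A$ is a box and the coordinates of $\bX$ are independent, then $P_n$ is a product of one-dimensional persistence probabilities. As in \cite{BPZ}, this has the following consequence.

\begin{cor}
Let $A=\prod_{j=1}^d[a_j,b_j]$. Suppose that $\bX$ has independent coordinates, the $j$-th of which satisfies the hypotheses of Theorem~\ref{thm:one} with index $\alpha_j$ and interval $[a_j,b_j]$. Then
\[
\lim_{n\to\infty}\frac{\log P_n}{(\log n)^2}=-\sum_{j=1}^d\frac{\alpha_j-1}{2\log(b_j/a_j)}.
\]
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, a ball is closed and has positive radius. Regular variation is used only through two estimates for a single step: as $t\to\infty$,
\begin{align}
\prob(\norm{\bX}>t)&=t^{-\alpha+o(1)},\label{eq:tail}\\
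\prob(\bX\in tB)&\ge t^{-\alpha+o(1)}\qquad\text{for each ball }B\subset A.\label{eq:ball}
\end{align}
Both follow from the standard ratio form of definition \eqref{eq:rv}, namely that $\prob(\bX\in t\,\cdot\,)/\prob(\norm{\bX}>t)$ converges vaguely to a positive multiple of $\mu$ \cite[Remark~1.1]{HLMS}. This shows that $\prob(\norm{\bX}>t)$ is regularly varying with index $-\alpha$, which gives \eqref{eq:tail}. It then gives \eqref{eq:ball}, since $\Xi(A)\subset\supp\varsigma$ implies $\mu(B^\circ)>0$.

The geometry is contained in the next lemma, proved in Subsection~\ref{sub:aux}.

\begin{lemma}\label{lem:geo}
{\rm(i)} There are $\bc\in\R^d$ and $a>0$ such that $\{\iprod{\bc,\bx}:\bx\in A\}=[a,r^*a]$.

{\rm(ii)} For each $s\in(1,r^*)$ there is a ball $B$ such that $B$ and $s^{-1}B$ both lie in $A^\circ$.
\end{lemma}

Given $r>1$, let $N:=\lfloor\log n/\log r\rfloor$, so that $r^N\le n<r^{N+1}$. We shall bound $P_n$ by a constant multiple of an expression of the form
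\begin{equation}\label{eq:product}
\prod_{i=i_0}^N r^{(1-\alpha)i+o(i)}
=r^{(1-\alpha+o(1))N^2/2}
=\exp\Big\{-\Big(\frac{\alpha-1}{2\log r}+o(1)\Big)(\log n)^2\Big\},
\end{equation}
from above when $r>r^*$ and from below when $1<r<r^*$. The constant, the index $i_0$ and the terms $o(i)$ will not depend on $n$. Letting $r\to r^*$ from either side then proves the theorem.

\subsection{Upper bound}

Fix $r>r^*$ and take $\bc$ and $a$ from Lemma~\ref{lem:geo}(i). Put
\[
Y:=\iprod{\bc,\bX},\qquad Z_k:=\iprod{\bc,\bS_k},\qquad u_i:=\lfloor r^i\rfloor,\qquad \delta:=\tfrac13a(1-r^*/r)>0.
\]

\noindent\textbf{Step 1.} (Every block has a large increment.) Choose $i_0\ge1$ with $\delta r^{i_0}\ge a$. On the event defining $P_n$ we have $ak\le Z_k\le r^*ak$ for $k\le n$, and hence
\[
Z_{u_i}-Z_{u_{i-1}}\ge a(r^i-1)-r^*ar^{i-1}=3\delta r^i-a\ge2\delta r^i,\qquad i_0\le i\le N.
\]
These increments are independent, so
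\begin{equation}\label{eq:blocks}
P_n\le\prod_{i=i_0}^N\prob\big(Z_{u_i-u_{i-1}}\ge2\delta r^i\big).
\end{equation}

\noindent\textbf{Step 2.} (The cost of one block.) Since $|e^x-1|\le2|x|$ for $x\le1$, dominated convergence gives $h\,\exptn[e^{Y/h}-1;\,Y\le h]\to\exptn Y=0$ as $h\to\infty$. Thus $\exptn[e^{Y/h};\,Y\le h]\le1+\delta/h\le e^{\delta/h}$ for all large $h$. Split according to whether some step exceeds $h$, and use Markov's inequality when none does. For large $h$ and all $k\le t$, this yields
\[
\prob(Z_k\ge2\delta t)\le k\,\prob(Y>h)+e^{-2\delta t/h}\big(\exptn[e^{Y/h};\,Y\le h]\big)^k
\le t\,\prob(Y>h)+e^{-\delta t/h}.
\]
Take $t=r^i$ and $h=r^i/i^2$. By \eqref{eq:tail} we have $\prob(Y>h)\le h^{-\alpha+o(1)}$, so the $i$-th factor in \eqref{eq:blocks} is at most
\[
r^{(1-\alpha)i+o(i)}+e^{-\delta i^2}=r^{(1-\alpha)i+o(i)}.
\]
This is the upper bound of the form \eqref{eq:product}.

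\subsection{Lower bound}

Fix $1<r<r^*$ and $\theta\in(1,r)$ with $\theta r<r^*$. Take the ball $B$ of Lemma~\ref{lem:geo}(ii) for $s=\theta r$. By \eqref{eq:standing}, some compact subset of $A^\circ$ contains $\bX$ with positive probability. Let $K$ be the convex hull of this subset, $B$ and $(\theta r)^{-1}B$. Then $K$ is a compact convex subset of $A^\circ$ with $\prob(\bX\in K)>0$. It contains $\lambda B$ for all $\lambda\in[(\theta r)^{-1},1]$, so
\begin{equation}\label{eq:slide}
r^iB\subset kK\qquad\text{whenever}\quad r^i\le k\le\theta r^{i+1}.
\end{equation}

The $i$-th big jump will occur at a time in $D_i$ and take a value in $B_i$, where
\[
D_i:=\mathbb{N}\cap[r^i,\theta r^i),\qquad B_i:=(r^i-r^{i-1})B.
\]
The windows $D_i$ are disjoint because $\theta<r$. Since $|D_i|\sim(\theta-1)r^i$, \eqref{eq:ball} gives
\begin{equation}\label{eq:pi}
p_i:=|D_i|\,\prob(\bX\in B_i)\ge r^{(1-\alpha)i+o(i)}.
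\end{equation}

Choose $\epsilon>0$ so small that $\dist(\bx,K)\le\epsilon$ implies $\bx\in A$, and that all points of $B_i$ have norm at least $3\epsilon\theta r^i$. The latter condition does not depend on $i$ and can be met because $\bzero\notin B$. By the strong law of large numbers, $\sup_k(\norm{\bS_k}-\epsilon k)$ is almost surely finite. So there is a constant $C>0$ with
\begin{equation}\label{eq:slln}
\prob\big(\norm{\bS_k}\le C+\epsilon k\text{ for all }k\ge0\big)\ge\tfrac12.
\end{equation}
Finally, fix $i_0$ such that $\epsilon\theta r^i>2C$ and $p_i>0$ for all $i\ge i_0$, and let $n\ge r^{i_0}$.

\medskip
\noindent\textbf{Step 1.} (Inserting the jumps.) For $\bt=(t_{i_0},\ldots,t_N)\in D_{i_0}\times\cdots\times D_N$, delete the terms with indices $t_{i_0},\ldots,t_N$ from the sequence $(\bX_k)$. Let $\bS^{\bt}_k$ be the sum of the first $k$ remaining terms, and put
\[
{\sf E}_{\bt}:=\big\{\bX_{t_i}\in B_i\text{ for }i_0\le i\le N\big\}\cap\big\{\norm{\bS^{\bt}_k}\le C+\epsilon k\text{ for all }k\ge0\big\}.
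\]
The walk $(\bS^{\bt}_k)$ has the law of $(\bS_k)$ and is independent of the deleted terms. Hence \eqref{eq:slln} gives $\prob({\sf E}_{\bt})\ge\frac12\prod_{i=i_0}^N\prob(\bX\in B_i)$.

If $k\in D_i\setminus\{t_i\}$, then $\bX_k=\bS^{\bt}_j-\bS^{\bt}_{j-1}$ for some $j\le k$. So on ${\sf E}_{\bt}$,
\[
\norm{\bX_k}\le2C+2\epsilon k<3\epsilon\theta r^i\le\norm{\bX_{t_i}}.
\]
Thus $t_i$ is the time of the unique longest step in $D_i$, and the events ${\sf E}_{\bt}$ are disjoint. Their union ${\sf E}$ therefore satisfies
\begin{equation}\label{eq:probE}
\prob({\sf E})\ge\frac12\prod_{i=i_0}^Np_i.
\end{equation}

\noindent\textbf{Step 2.} (Locating the path.) Let $M:=\max_{\bx\in A}\norm{\bx}$ and $R:=C+r^{i_0+1}M$. We claim that on ${\sf E}$,
\begin{equation}\label{eq:near}
\dist(\bS_k,kK)\le R+\epsilon k,\qquad 1\le k\le n.
\end{equation}
Work on ${\sf E}_{\bt}$ and put $\bJ_k:=\sum_{i:\,t_i\le k}\bX_{t_i}$. Then $\bS_k-\bJ_k=\bS^{\bt}_j$ for some $j\le k$, which has norm at most $C+\epsilon k$. It remains to show that $\dist(\bJ_k,kK)\le r^{i_0+1}M$.

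If $k<t_{i_0}$, this holds because $\bJ_k=\bzero$ and $k<r^{i_0+1}$. Otherwise let $i$ be the largest index with $t_i\le k$. Then $r^i\le k<\theta r^{i+1}$, since $k<t_{i+1}$ if $i<N$ and $k\le n<r^{N+1}$ if $i=N$. As $B$ is convex,
\[
\bJ_k\in B_{i_0}+\cdots+B_i=(r^i-r^{i_0-1})B.
\]
So $\bJ_k$ is within distance $r^{i_0-1}M$ of $r^iB$, which lies in $kK$ by \eqref{eq:slide}. This proves \eqref{eq:near}.

\medskip
\noindent\textbf{Step 3.} (Absorbing the constant $R$.) Fix an integer $m\ge R/\epsilon$; it does not depend on $n$. Suppose that $\bX_1,\ldots,\bX_m\in K$ and that ${\sf E}$ occurs for the shifted sequence $(\bX_{m+k})_{k\ge1}$. By convexity, the first $m$ averages lie in $K$, and $mK+kK=(m+k)K$. For $1\le k\le n$, \eqref{eq:near} now gives
\[
\dist\big(\bS_{m+k},(m+k)K\big)\le\dist(\bS_{m+k}-\bS_m,\,kK)\le R+\epsilon k\le\epsilon(m+k),
\]
so $\bS_{m+k}/(m+k)\in A$ by the choice of $\epsilon$. By independence and \eqref{eq:probE},
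\[
P_n\ge P_{m+n}\ge\frac12\,\prob(\bX\in K)^m\prod_{i=i_0}^Np_i.
\]
In view of \eqref{eq:pi}, this is the lower bound of the form \eqref{eq:product}, and Theorem~\ref{thm:main} is proved. \qed

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:geo}}\label{sub:aux}

Suppose that $s>1$ and that the convex sets $A^\circ$ and $sA^\circ$ are disjoint. By the separating hyperplane theorem, there is $\bc\ne\bzero$ with $\iprod{\bc,\bx}\le s\iprod{\bc,\by}$ for all $\bx,\by\in A^\circ$. The inequality extends to $A$, which is the closure of $A^\circ$. Write $\{\iprod{\bc,\bx}:\bx\in A\}=[a,b]$. Then $a<b\le sa$, which forces $a>0$. If $r\ge1$ and $\bx,r\bx\in A$, then $ra\le\iprod{\bc,r\bx}\le b$. By \eqref{eq:rstar}, we conclude that
\begin{equation}\label{eq:sandwich}
r^*\le b/a\le s.
\end{equation}

For $1<s<r^*$ this is impossible, so the open set $A^\circ\cap sA^\circ$ is non-empty. Any ball inside it proves (ii). For $s=r^*$ the two sets are disjoint: if $\bx$ and $r^*\bx$ were both in $A^\circ$, then $r\bx\in A$ for some $r>r^*$. Now \eqref{eq:sandwich} gives $b=r^*a$, which is (i). \qed

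\subsection{Proof of Theorem \ref{thm:one}}

Here $r^*=b/a$, and Lemma~\ref{lem:geo}(i) holds with $\bc=1$, so that $Y=X$. Besides \eqref{eq:standing}, Section~\ref{sec:proof} used only two facts about the step distribution: the bound $\prob(Y>h)\le h^{-\alpha+o(1)}$ and \eqref{eq:ball}. The first holds by assumption. For the second, let $B=[v,w]$ with $0<v<w$. Then
\[
\prob(X\in tB)\ge\prob(X>tv)-\prob(X>tw)\sim(v^{-\alpha}-w^{-\alpha})\,t^{-\alpha}L(t)=t^{-\alpha+o(1)}.
\]
So the proof in Section~\ref{sec:proof} applies unchanged. \qed

\begin{thebibliography}{9}

\bibitem{AS}
F.~Aurzada and T.~Simon.
Persistence probabilities and exponents.
In \emph{L\'evy Matters V}, Lecture Notes in Math.\ 2149, 183--224. Springer, 2015.

\bibitem{BPZ}
A.~Bhattacharya, Z.~Palmowski and B.~Zwart.
Persistence of heavy-tailed sample averages: principle of infinitely many big jumps.
\emph{Electron.\ J.\ Probab.} 27:1--25, 2022. References are to the version arXiv:1902.09922.

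\bibitem{BMS}
A.~J. Bray, S.~N. Majumdar and G.~Schehr.
Persistence and first-passage properties in nonequilibrium systems.
\emph{Adv.\ Phys.} 62:225--361, 2013.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{FN}
D.~Kh. Fuk and S.~V. Nagaev.
Probability inequalities for sums of independent random variables.
\emph{Theory Probab.\ Appl.} 16:643--660, 1971.

\bibitem{HLMS}
H.~Hult, F.~Lindskog, T.~Mikosch and G.~Samorodnitsky.
Functional large deviations for multivariate regularly varying random walks.
\emph{Ann.\ Appl.\ Probab.} 15:2651--2680, 2005.

\bibitem{RBZ}
C.-H. Rhee, J.~Blanchet and B.~Zwart.
Sample path large deviations for L\'evy processes and random walks with regularly varying increments.
\emph{Ann.\ Probab.} 47:3551--3605, 2019.

\end{thebibliography}

\end{document}
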